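\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\Rnum{{\mathbb R}}
\def\Xsp{{\mathcal X}}
\def\En{{\mathcal E}}
\def\lump{\text{lump}}
\allowdisplaybreaks[4]

\begin{document}

\title{A sharp threshold for the expansion of sphalerons\\ in $\phi^4$ models with a false vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sharp threshold for bubble expansion is proved for the quartic Klein--Gordon equation
with a false vacuum in 1+1 dimensions, for every value of the asymmetry parameter.
Below the sphaleron energy, the height of the initial profile decides the evolution.
A profile lower than the sphaleron stays trapped for all time,
while a higher profile fills a light cone with true vacuum.
The proof uses a scalar potential for the stress-energy tensor.
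This potential is convex along light rays,
and its maximum across the bubble is shown to be convex in time.
As a consequence, a sphaleron that is slightly displaced or kicked in a positive direction
always evolves into a spreading tabletop.
The flanks lie at $|x|=t+T_\pm+O(1/t)$ for localized perturbations,
their energy grows linearly at an explicit rate,
and the offsets $T_\pm$ obey a logarithmic law in the size of the perturbation.
These results hold for the full field equation
and put the leading predictions of a recent collective coordinate analysis on a rigorous footing.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{sphaleron} is a static, unstable solution that marks the pass over
an energy barrier in a nonlinear field theory \cite{KM}.
When the barrier surrounds a false vacuum, the sphaleron is a critical bubble,
and a larger bubble is expected to go on growing, as in Coleman's picture of vacuum decay \cite{Col}.
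For a field equation without damping, this expectation is not obvious.
The energy released by growth can feed oscillations instead of moving the walls,
and conservation of energy does not by itself prevent
an oscillating bubble from keeping a bounded size forever.

The simplest setting for this question is the Klein--Gordon (KG) equation in 1+1 dimensions
with a non-symmetric quartic potential, whose sphaleron is known in closed form \cite{ABLM,Man}.
Simulations of this model and its relatives show two decay channels,
one leading to an oscillon and the other to an accelerating kink-antikink pair \cite{NQ,AS}.
Collisions of oscillons and of sphalerons have recently been simulated as well \cite{CMM,MAS}.

Anco and Saadatmand \cite{AS} analysed the second channel
by restricting the action to a profile with three collective coordinates.
They solved the resulting ODEs by a formal series in $1/t$,
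with the form of its leading terms taken from simulations.
The series describes a tabletop whose flanks approach light speed,
and it contains a free time shift $T$ that is fitted to the initial data.
It does not show that solutions of the field equation behave in this way.

Rigorous work has addressed different regimes.
Galv\~ao-Sousa and Jerrard \cite{GJ} proved that a well-prepared interface
accelerates uniformly over a fixed time interval, in the limit of nearly degenerate vacua.
For focusing nonlinearities, Payne and Sattinger \cite{PS} proved a dichotomy
between global existence and blow-up below the energy of the ground state,
which has since been greatly extended \cite{IMN,NS,KNS}.
The blow-up half of that theory rests on Levine's convexity argument for $\int\phi^2\,dx$ \cite{Lev}.
This argument needs the potential to fall to $-\infty$,
and so it is unavailable when there is a true vacuum.

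The main new result of the present paper is a sharp dichotomy for the quartic model,
with no assumption of thin walls, symmetry, or closeness to a special profile.
Any solution with less energy than the sphaleron is trapped if it starts lower than the sphaleron,
and it expands at light speed if it starts higher (Theorem~\ref{thm:threshold}).
The shape of an expanding solution is then determined to leading order (Theorem~\ref{thm:shape}).
Finally, sufficiently small positive perturbations of the sphaleron are shown to expand,
including kicks that raise the energy above the threshold,
and the time shift $T$ is found as a function of the perturbation,
up to one constant depending only on the model (Theorem~\ref{thm:sphaleron}).

The method replaces $\int\phi^2\,dx$ by the maximum of a stress potential,
which is a Lorentzian version of Airy's stress function in plane elasticity.
Several ingredients are classical:
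the Bogomolny bound \cite{Bog},
flux identities for the stress-energy tensor (used for a defocusing equation in one dimension in \cite{LT}),
touching a function by paraboloids \cite{CC},
and ejection along an unstable mode \cite{NS}.
The new step is the convexity in time of this maximum, together with a lower bound on its growth.

In section~\ref{sec:model}, the model and its sphaleron are recalled.

In section~\ref{sec:stress}, the stress potential is introduced and three estimates are obtained.

In section~\ref{sec:threshold}, the dichotomy below the sphaleron energy is derived.

In section~\ref{sec:shape}, the long-time shape of expanding solutions is worked out.

In section~\ref{sec:perturbed}, these results are applied to the perturbed sphaleron.

In section~\ref{sec:remarks}, the results are compared with the collective coordinate series.
An appendix contains three supporting derivations.

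\section{The model and its sphaleron}
\label{sec:model}

Fix $a>0$, and put $p=\tanh(a)$ and $q=\coth(a)$.
The field equation is
\begin{equation}\label{eom}
\phi_{tt}-\phi_{xx}+V'(\phi)=0,
\qquad
V(\phi)=2\phi^2(\phi-p)(\phi-q).
\end{equation}
As in \cite{AS}, define $0<b<1$ by $\tanh(2a)=3b/(2+b^2)$.
Then $V'(\phi)=8\phi(\phi-b/2)(\phi-1/b)$.
The false vacuum is $\phi=0$, the top of the barrier is $\phi=b/2$,
and the true vacuum is $\phi=1/b$, with depth
\begin{equation}
\Delta=-V(1/b)=\frac{2(1-b^2)}{3b^4}.
\end{equation}
Note that $V\geq-\Delta$ everywhere, and $V\geq0$ outside the interval $(p,q)$.

Throughout, a solution means a function with $\vec\phi=(\phi,\phi_t)$ continuous in time
with values in $\Xsp=H^1(\Rnum)\times L^2(\Rnum)$.
The energy and momentum
\begin{equation}
E=\int_{-\infty}^\infty\En\,dx,
\qquad
P=-\int_{-\infty}^\infty\phi_t\phi_x\,dx,
\qquad
\En=\tfrac12\phi_t^2+\tfrac12\phi_x^2+V(\phi),
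\end{equation}
are conserved.
Since $H^1$ is an algebra, the Cauchy problem is locally well posed in $\Xsp$.
Since $V\geq-C\phi^2$, conservation of energy and Gronwall's inequality make every solution global,
with continuous dependence on the data over bounded time intervals.

\subsection{Sphaleron}

The sphaleron is the static lump
\begin{equation}\label{lump}
S(x)=\tfrac12\big(\tanh(x+a)-\tanh(x-a)\big),
\end{equation}
with height $S(0)=p$. It satisfies $S'^2=2V(S)$. Thus, if we write
\begin{equation}
\beta(\phi)=\Big|\int_0^\phi\sqrt{2V(z)}\,dz\Big|
\quad(\phi\leq p),
\qquad
\sigma=\beta(p),
\end{equation}
then its energy is $E_\lump=2\sigma$.

\subsection{Unstable mode}

The operator $L=-\partial_x^2+V''(S)$ has the zero mode $S'$, which has one node.
By Sturm's theorem, $L$ has exactly one negative eigenvalue $-\omega^2$, with $\omega>0$.
Its eigenfunction $\eta$ is even and positive, and we normalize it by $\int\eta^2\,dx=1$.
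Put $\vec S=(S,0)$ and $\vec\eta=(\eta,\omega\eta)$.
A perturbation $\vec\psi=(\psi_0,\psi_1)\in\Xsp$ excites the growing mode $e^{\omega t}\vec\eta$
with amplitude
\begin{equation}\label{alpha}
\alpha=\tfrac12\int_{-\infty}^\infty(\psi_0+\psi_1/\omega)\,\eta\,dx .
\end{equation}

\section{Stress potential}
\label{sec:stress}

Let $E_R$ and $P_R$ be the energy and momentum to the right of the point $(x,t)$,
and let $E_L=E-E_R$ and $P_L=P-P_R$.
Their null combinations are
\begin{equation}\label{NK}
\begin{aligned}
N&=E_R-P_R=\int_x^\infty\big(\tfrac12(\phi_t+\phi_x)^2+V(\phi)\big)\,dx',
\\
K&=E_R+P_R=\int_x^\infty\big(\tfrac12(\phi_t-\phi_x)^2+V(\phi)\big)\,dx'.
\end{aligned}
\end{equation}
A solution will be called \emph{expanding} if $N<0$ at some point $(x,t)$.
This is an open condition on the initial data in $\Xsp$.
The name is justified in section~\ref{sec:shape}.

We use the null coordinates $u=t-x$ and $v=t+x$,
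and write $f[u,v]$ for a function expressed in these coordinates.
The conservation laws $\En_t=(\phi_t\phi_x)_x$ and $(\phi_t\phi_x)_t=(\En-2V)_x$ give
\begin{equation}\label{flux}
N_v=-2\phi_v^2,
\qquad
N_u=V,
\qquad
K_u=2\phi_u^2,
\qquad
K_v=-V.
\end{equation}
They also show that there is a $C^1$ function $\Theta$, the \emph{stress potential}, with
\begin{equation}\label{Theta}
\Theta_x=\tfrac12E-E_R,
\qquad
\Theta_t=P_R-\tfrac12P .
\end{equation}
Equivalently, $\Theta_v=\tfrac14(E-P)-\tfrac12N$ and $\Theta_u=\tfrac12K-\tfrac14(E+P)$.
Hence
\begin{equation}\label{hessian}
\Theta_{xx}=\En,
\qquad
\Theta_{uu}=\phi_u^2,
\qquad
\Theta_{vv}=\phi_v^2,
\qquad
\Theta_{uv}=-\tfrac12V .
\end{equation}
In particular, $\Theta$ is convex along every light ray, whatever the sign of $V$.
These identities hold in integrated form for all solutions (see Appendix~\ref{app:regularity}).

Each estimate below has a mirror image under $x\to-x$,
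which replaces $(E_R,P_R)$ by $(E_L,-P_L)$.

\subsection{Cost of the barrier}

Introduce the continuous function
\begin{equation}
m(x,t)=\sup_{x'\geq x}\phi(x',t).
\end{equation}
Suppose $m\leq p$ at some point. Then $V\geq0$ to the right of it, so $N,K\geq0$.
For $\lambda>0$ and $\gamma=\frac12(\lambda+\lambda^{-1})$, the Cauchy--Schwarz inequality gives
\[
\tfrac14\lambda(\phi_t+\phi_x)^2+\tfrac14\lambda^{-1}(\phi_t-\phi_x)^2\geq\frac{\phi_x^2}{2\gamma}.
\]
Therefore
\[
\tfrac12(\lambda N+\lambda^{-1}K)
\geq\int_x^\infty\Big(\frac{\phi_x^2}{2\gamma}+\gamma V\Big)dx'
\geq\int_x^\infty|\phi_x|\sqrt{2V}\,dx'
\geq\sup_{x'\geq x}\beta(\phi(x',t)).
\]
The infimum of the left side over $\lambda$ is $\sqrt{NK}$.

Next, suppose $m<p$ and $NK<\sigma^2$ at a point,
and follow the right-moving light ray into the future.
As long as $m\leq p$ on the ray, $N$ and $K$ are non-negative,
and they are non-increasing by \eqref{flux}.
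So $NK$ stays below $\sigma^2$, and the preceding bound stops $m$ from reaching $p$.
It also keeps $\phi$ below some $p'<p$ to the right of the ray.
There $V\geq c\phi^2$ with $c>0$, so $E_R$ controls the norm of $\vec\phi$.
This proves the first estimate.

\begin{lem}\label{lem:barrier}
(i) If $m(x,t)\leq p$, then $N,K\geq0$ and $E_R\geq\sqrt{NK}\geq\beta(\phi(x',t))$ for all $x'\geq x$.
In particular, $m=p$ implies $N,K>0$ and $NK\geq\sigma^2$.

(ii) If $m<p$ and $NK\leq\sigma_0^2<\sigma^2$ at $(x_0,t_0)$,
then $m<p$ and $N\geq0$ on the ray $x=x_0+t-t_0$, $t\geq t_0$.
The squared $\Xsp$-norm of $\vec\phi(t)$ to the right of this ray is at most $C E_R(x_0,t_0)$,
where $C$ depends only on $a$ and $\sigma_0$.
\end{lem}

\subsection{Distance to the flank}

From \eqref{flux} and $V\geq-\Delta$ we have, for $u\leq u_0$ and $v\geq v_0$,
\begin{equation}\label{wedge}
N[u,v]\leq N[u_0,v_0]+\Delta(u_0-u),
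\qquad
K[u,v]\leq K[u_0,v_0]+\Delta(v-v_0).
\end{equation}
Take a point $(x_0,t_0)$ where $m\geq p$ and $E_R=\frac12E$, and let $P_0=P_R(x_0,t_0)$.
On the triangle $|t-t_0|\leq x-x_0\leq k$, the inequalities \eqref{wedge} give
\[
N\leq\tfrac12E+2\Delta k-P_0,
\qquad
K\leq\tfrac12E+2\Delta k+P_0 .
\]
If $m=p$ anywhere on the triangle, then by Lemma~\ref{lem:barrier}(i)
both right sides are positive and their product is at least $\sigma^2$.
This means $\frac12E+2\Delta k\geq\sqrt{\sigma^2+P_0^2}$.
If this inequality fails, then $m$ never equals $p$ on the triangle,
and so $m>p$ throughout by continuity.

\begin{lem}\label{lem:room}
Suppose $m\geq p$ and $E_R=\frac12E$ at $(x_0,t_0)$, and let $k>0$ satisfy
$\frac12E+2\Delta k<\sqrt{\sigma^2+P_R(x_0,t_0)^2}$.
Then $m(x_0+k,t)>p$ for $|t-t_0|\leq k$.
\end{lem}

\subsection{Rigidity}

The third estimate says that $\Theta-\frac12\theta uv$ can be nearly touched from above by a plane
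only where $\phi$ is close to a critical point of $V$ with critical value $-\theta$.
It is derived in Appendix~\ref{app:rigidity}.

\begin{lem}\label{lem:rigid}
Let $F=\Theta-\frac12\theta uv-\ell$, where $\theta$ is a constant and $\ell$ is an affine function.
Suppose $F[u_0,v_0]=0$, and $F\leq\mu$ on the rectangle $|u-u_0|\leq2l_1$, $|v-v_0|\leq2l_2$.
Then there are numbers $\phi_1,\phi_2$ within $4\sqrt\mu$ of $\phi[u_0,v_0]$ such that
\[
|V(\phi_1)+\theta|\leq\frac{10\mu}{l_1l_2},
\qquad
|V'(\phi_2)|\leq\frac{16\sqrt\mu}{l_1l_2}.
\]
\end{lem}

\section{Dynamics below the sphaleron energy}
\label{sec:threshold}

Throughout this section we assume $E<E_\lump=2\sigma$.

If $\sup_x\phi=p$ at some time, then Lemma~\ref{lem:barrier}(i) and its mirror image,
applied at a maximum point, give $E=E_R+E_L\geq2\sigma$.
This is excluded, so the sign of $\sup_x\phi-p$ never changes.

When this sign is negative, the same estimate gives $2\beta(\phi)\leq E$ at every point.
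Then $\phi\leq p'<p$ with $p'$ independent of time.
Hence $V\geq c\phi^2$, and the energy bounds the $\Xsp$-norm for all time.

It remains to treat the case $\sup_x\phi>p$.

\subsection{A convex function of time}

Let $\xi_-(t)<\xi_+(t)$ be the smallest and largest solutions of $\phi(x,t)=p$.
These will be called the positions of the \emph{flanks}.
They need not be continuous, and the profile between them is arbitrary.
By Lemma~\ref{lem:barrier}(i), $E_R\geq\sigma>\frac12E$ at $\xi_+$,
and likewise $E_L>\frac12E$ at $\xi_-$.
From \eqref{Theta}, this says
\[
\Theta_x(\xi_-(t),t)>0>\Theta_x(\xi_+(t),t).
\]
Consequently the maximum
\begin{equation}
\Lambda(t)=\max_{\xi_-(t)\leq x\leq\xi_+(t)}\Theta(x,t)
\end{equation}
is attained only at interior points. Let $x_0(t)$ be the largest of them. At this point,
\begin{equation}\label{centre}
\Theta_x=0,
\qquad
E_R=E_L=\tfrac12E,
\qquad
p\leq\phi\leq q .
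\end{equation}
To see the last property, suppose it fails.
Then $\Theta_{xx}=\En\geq0$ near $x_0$.
A convex function is constant near an interior maximum, which contradicts the choice of $x_0$.

Define the outward momentum
\begin{equation}
\kappa(t)=\Theta_t(x_0(t),t)=\tfrac12(P_R-P_L)\big|_{x=x_0(t)} .
\end{equation}
Call a number $0<k\leq1$ \emph{admissible} at time $t$ if
\begin{equation}\label{admissible}
\tfrac12E+2\Delta k<\min_\pm\sqrt{\sigma^2+\big(\kappa(t)\pm\tfrac12P\big)^2}.
\end{equation}
For such $k$, Lemma~\ref{lem:room} and its mirror image show that
$[x_0(t)-k,x_0(t)+k]$ lies between $\xi_-(t')$ and $\xi_+(t')$ whenever $|t'-t|\leq k$.
Thus
\begin{equation}\label{square}
\Theta(x,t')\leq\Lambda(t')
\quad\text{for}\quad
|x-x_0(t)|\leq k,\quad|t'-t|\leq k .
\end{equation}

Because $E<2\sigma$, a single value $k=k_0$ is admissible at all times.
We combine \eqref{square} with the convexity of $\Theta$ along the light ray through $(x_0(t),t)$,
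where $\Theta_t+\Theta_x=\kappa(t)$. For $|t'-t|\leq k_0$ this yields
\begin{equation}\label{support}
\Lambda(t')\geq\Theta(x_0(t)+t'-t,\,t')\geq\Lambda(t)+\kappa(t)(t'-t).
\end{equation}
So, on every interval of length $k_0$, $\Lambda$ is an upper envelope of affine functions.
Therefore $\Lambda$ is convex on $\Rnum$, and $\kappa(t)$ is a subgradient at $t$.
In particular, the outward momentum $\kappa$ never decreases.

\subsection{Growth of the outward momentum}

Let $k$ be admissible at time $t$, and put $\mu=k\big(\kappa(t+k)-\kappa(t-k)\big)$.
On the square \eqref{square}, convexity of $\Lambda$ gives
\[
\Theta(x,t')-\Lambda(t)-\kappa(t)(t'-t)
\leq\big(\kappa(t')-\kappa(t)\big)(t'-t)\leq\mu .
\]
The left side vanishes at the centre of the square,
and the square contains the null rectangle of Lemma~\ref{lem:rigid} with $l_1=l_2=k/2$.
We apply that lemma with $\theta=0$ and write $\phi_0=\phi(x_0(t),t)\in[p,q]$.
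If $\mu\leq1$, we get
\[
|V(\phi_0)|+|V'(\phi_0)|
\leq C\sqrt\mu+\frac{40\mu+64\sqrt\mu}{k^2}
\leq\frac{C'\sqrt\mu}{k^2},
\]
with constants depending only on $a$.
But $|V|+|V'|$ has a positive minimum on $[p,q]$, since $p$ and $q$ are simple zeros of $V$.
Hence $\mu\geq c_0k^4$, where $0<c_0\leq1$ depends only on $a$.
This also holds trivially if $\mu>1$. We have shown
\begin{equation}\label{growth}
\kappa(t+k)-\kappa(t-k)\geq c_0k^3
\quad\text{whenever $k$ is admissible at time $t$.}
\end{equation}

Taking $k=k_0$, we see that $\kappa(t)\to\infty$ as $t\to\infty$. Then
\begin{equation}\label{N.centre}
N(x_0(t),t)=\tfrac12(E-P)-\kappa(t)
\end{equation}
is eventually negative, and the solution is expanding.
The same argument applies to $\phi(x,-t)$.
This establishes the main result.

\begin{thm}\label{thm:threshold}
Let $a>0$, and let $\phi$ be a solution of \eqref{eom} with $E<E_\lump$.
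Then exactly one of the following holds.

(i) $\sup_x\phi(x,0)<\tanh(a)$.
In this case $\sup_{x,t}\phi<\tanh(a)$, and $\vec\phi(t)$ is bounded in $\Xsp$ for $t\in\Rnum$.

(ii) $\sup_x\phi(x,0)>\tanh(a)$.
In this case both $\phi(x,t)$ and $\phi(x,-t)$ are expanding.
\end{thm}

It is shown in section~\ref{sec:perturbed} that part (ii) is false at $E=E_\lump$.

\subsection{Kink-antikink pairs at rest}

As an example, consider the profiles $S_r=\frac12\big(\tanh(x+r)-\tanh(x-r)\big)$ with $r>0$.
Each is the sphaleron of the model with $a$ replaced by $r$,
so $S_r''=8S_r^3-12\coth(2r)S_r^2+4S_r$.
The energy of the data $(S_r,0)$ in the model \eqref{eom} therefore satisfies
\[
\frac{dE}{dr}=\int\big(V'(S_r)-S_r''\big)\partial_rS_r\,dx
=12\big(\coth(2r)-\coth(2a)\big)\int S_r^2\,\partial_rS_r\,dx .
\]
Since $\partial_rS_r>0$, the energy has a strict global maximum at $r=a$.
The height of $S_r$ is $\tanh(r)$, so Theorem~\ref{thm:threshold} decides every case.

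\begin{cor}
A kink-antikink pair $S_r$ released from rest is expanding if $r>a$,
and is bounded in $\Xsp$ for all time if $r<a$.
\end{cor}

\section{Asymptotic behaviour of expanding solutions}
\label{sec:shape}

Now let $\phi$ be any expanding solution, with no restriction on its energy.
Fix $y$ so large that Lemma~\ref{lem:barrier}(ii) applies at $(x,0)$ for all $x\geq y$.

\subsection{The limiting light ray}

By \eqref{flux}, $N[u,v]$ is non-increasing in $v$.
It is non-negative for $u\leq-y$ and $t\geq0$, and $N_u\geq-\Delta$.
Hence the limit
\[
N_\infty(u)=\lim_{v\to\infty}N[u,v]
\]
is finite for every $u$. It follows that
\begin{equation}\label{G}
\Theta[u,v]/v\to G(u)=\tfrac14(E-P)-\tfrac12N_\infty(u)
\qquad(v\to\infty).
\end{equation}
The functions $\Theta[\,\cdot\,,v]/v$ are convex.
So $G$ is convex, the convergence is locally uniform,
and the $u$-derivatives converge wherever $G$ is differentiable.
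At such points, $K[u,v]/v\to-N_\infty'(u)$.

For $u\leq-y$ we have $0\leq N_\infty(u)\leq N(-u,0)$, which tends to $0$ as $u\to-\infty$.
Since $N_\infty$ is concave, it must be non-increasing, and it vanishes for $u\leq-y$.

We next find its possible slopes.
Let $u_0$ be a point of differentiability, and put
\[
\theta=-N_\infty'(u_0)\geq0,
\qquad
F_0=\Theta-\tfrac12\theta(u-u_0)v-G(u_0)v .
\]
Given $\mu>0$, by \eqref{G} we can fix a small $h>0$ so that, for all large $\lambda$,
\[
|F_0|\leq\tfrac1{10}\mu h\lambda
\quad\text{on the rectangle}\quad
|u-u_0|\leq h,\quad|v-2\lambda|\leq\lambda .
\]
Let $\rho^2=(u-u_0)^2/h^2+(v-2\lambda)^2/\lambda^2$,
and let $z$ be a point where $F_0-\mu h\lambda\rho^2$ attains its maximum on this rectangle.
Comparison with the centre shows that $\rho^2(z)\leq\frac15$.

Take $l_1=\sqrt{h/\lambda}$ and $l_2=1/l_1$.
When $h\lambda\geq16$, the rectangle centred at $z$ with half-sides $2l_1$ and $2l_2$
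lies inside the previous one.
On it, $\mu h\lambda\rho^2$ exceeds its tangent plane at $z$ by at most $8\mu$.
Therefore $F_0$ exceeds an affine function, equal to $F_0$ at $z$, by at most $8\mu$.
Lemma~\ref{lem:rigid} now provides $\phi_1,\phi_2$ with
\[
V(\phi_1)+\theta=O(\mu),
\qquad
V'(\phi_2)=O(\sqrt\mu),
\qquad
\phi_1-\phi_2=O(\sqrt\mu).
\]
Letting $\mu\to0$, we conclude that $-\theta$ is a critical value of $V$.
The critical values are $0$, $-\Delta$, and $V(b/2)>0$. Thus $\theta=0$ or $\theta=\Delta$.

For an expanding solution, $N_\infty$ is negative somewhere.
By concavity, there is then a number $u_*$ such that
\begin{equation}\label{limits}
N_\infty(u)=-\Delta\max(u-u_*,0),
\qquad
\lim_{v\to\infty}\frac{K[u,v]}{v}=
\begin{cases}
0,&u<u_*,\\
\Delta,&u>u_*.
\end{cases}
\end{equation}
We put $T_+=-u_*$, so the ray $u=u_*$ is $x=t+T_+$.

For $u>u_*$, the quantity $E_L+P_L=E+P-K$ tends to $-\infty$.
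This is the function $N$ of the mirror solution, which is therefore also expanding.
Its limiting ray gives a ray $x=-t-T_-$ for $\phi$.

\subsection{Tabletop and concentration of energy}

Fix $\delta>0$. Since $E_R=\frac12(N+K)$ and $v=2t-u$, the limits \eqref{limits} give
\begin{equation}\label{ER}
E_R(t+T_+-\delta,t)=\Delta t+o(t),
\qquad
E_R(t+T_++\delta,t)=o(t),
\end{equation}
and similarly on the left.

On the interior interval $I=[-t-T_-+\delta,\;t+T_+-\delta]$, conservation of energy now yields
\[
\int_I(\En+\Delta)\,dx=E-2\Delta t+\Delta|I|+o(t)=o(t).
\]
This controls $\phi_t^2+\phi_x^2+(\phi-1/b)^2$, because $V+\Delta\geq c(\phi-1/b)^2$.

In the exterior, the norm of $\vec\phi$ on $x\geq t+y$ is bounded by Lemma~\ref{lem:barrier}(ii).
The remaining interval $t+T_++\delta\leq x\leq t+y$ has fixed length.
On it, $\int(\En+\Delta)\,dx=o(t)$ by \eqref{ER},
while $\phi_t^2+\phi_x^2+\phi^2\leq C(\En+\Delta+1)$.

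Finally, consider the layer $J=[t+T_+-\delta,\;t+T_++\delta]$.
Taking differences of $N$ and $K$ between its ends, we get
\[
\int_J\big(\tfrac12(\phi_t+\phi_x)^2+V+\Delta\big)dx=O(1),
\qquad
\int_J\big(\tfrac12(\phi_t-\phi_x)^2+V\big)dx=2\Delta t+o(t).
\]
The first relation bounds both $\int_J(\phi_t+\phi_x)^2dx$ and $\int_J|V|\,dx$.
The second then shows that the integrals of $\phi_t^2$, $\phi_x^2$ and $\En$ over $J$
are each $\Delta t+o(t)$.

\subsection{Position of the flanks}

For this part, assume that the data are localized in the sense that
\begin{equation}\label{moment}
\int_{-\infty}^\infty|x|\,(\phi_t^2+\phi_x^2+\phi^2)\big|_{t=0}\,dx<\infty .
\end{equation}
Enlarge $y$ so that $-y<u_*$.
Put $\Psi=\Theta-\frac12Ex+\frac12Pt+\text{const.}$,
with the constant chosen so that $\Psi(x,0)=\int_x^\infty E_R(x',0)\,dx'$.
Then $\Psi_u=\frac12K$ and $\Psi_v=-\frac12N$.

Consider the strip $-y\leq u\leq u_*$, $v\geq y$. There $N\geq N_\infty=0$.
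Also, $K$ and $\Psi$ are non-negative at $t=0$, $x\geq y$,
and $K$ is non-decreasing in $u$, so both are non-negative on the strip.
Consequently $0\leq\Psi\leq C_0$ on the strip, where $C_0=\Psi[u_*,y]$.
Convexity of $\Psi$ in $u$ and in $v$ gives
\begin{equation}\label{strip}
(u_*-u)K\leq2C_0,
\qquad
(v-y)N\leq2C_0 .
\end{equation}
For large $t$ the flank $\xi_+(t)$ exists, because $N<0$ forces $m>p$.
It has $u>-y$ by Lemma~\ref{lem:barrier}(ii), and $NK\geq\sigma^2$ there.
If it has $u<u_*$, then \eqref{strip} implies $(u_*-u)(v-y)\leq4C_0^2/\sigma^2$.
So in every case
\begin{equation}\label{upper}
d(t):=\xi_+(t)-t-T_+\leq C/t .
\end{equation}

For a lower bound, look along the ray $u=u_*$.
Here $N$ is non-negative, non-increasing, and integrable in $v$, so $N=o(1/t)$.
Also $K\leq2\Delta t+O(1)$ by \eqref{flux}. Thus $NK\to0$.

It follows that $m>p$ on this ray at late times.
Indeed, $m=p$ is excluded by Lemma~\ref{lem:barrier}(i).
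If $m<p$, then Lemma~\ref{lem:barrier}(ii) applies at a nearby point with $u>u_*$
and gives $N_\infty(u)\geq0$, contrary to \eqref{limits}.

Hence $d(t)>0$.
Applying \eqref{wedge} between the ray and the flank, and using \eqref{upper}, we obtain
\[
\sigma^2\leq\big(o(1/t)+\Delta\,d(t)\big)\big(2\Delta t+O(1)\big).
\]
This means $t\,d(t)\geq\sigma^2/(2\Delta^2)-o(1)$.

The same estimates show that $T_+$ is stable.
If $u>u_*$, then $N[u,v]<0$ for some $v$.
If $-y<u<u_*$, then \eqref{strip} and \eqref{upper} give
$m<p$ and $NK<\sigma^2$ at $[u,v]$ for some large $v$.
Both conditions persist under small changes of the data in $\Xsp$.
The first makes the perturbed solution expanding, with its value of $u_*$ below $u$.
The second, by Lemma~\ref{lem:barrier}(ii), makes its value of $u_*$ at least $u$.

Altogether, we have the following description.

\begin{thm}\label{thm:shape}
For every expanding solution of \eqref{eom}, there are constants $T_+$ and $T_-$
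such that the following hold as $t\to\infty$, for every $\delta>0$.

(i) The field forms a tabletop at the height of the true vacuum:
\begin{gather*}
\int_{-t-T_-+\delta}^{t+T_+-\delta}\big(\phi_t^2+\phi_x^2+(\phi-1/b)^2\big)dx=o(t),
\\
\int_{\pm x\geq t+T_\pm+\delta}\big(\phi_t^2+\phi_x^2+\phi^2\big)dx=o(t).
\end{gather*}

(ii) On each of the two layers $|x\mp(t+T_\pm)|\leq\delta$,
the integrals of $\phi_t^2$, $\phi_x^2$ and $\En$ each equal $\Delta t+o(t)$.

(iii) If the data satisfy \eqref{moment}, then for some constant $C$ the flanks obey
\[
\Big(\frac{\sigma^2}{2\Delta^2}-o(1)\Big)\frac1t
\leq|\xi_\pm(t)|-t-T_\pm\leq\frac Ct .
\]
Moreover, $T_\pm$, as functions of the data in $\Xsp$, are continuous at such data.
\end{thm}

\section{Evolution of the perturbed sphaleron}
\label{sec:perturbed}

Let $\phi_\epsilon$ be the solution with data $\vec S+\epsilon\vec\psi$,
where $\epsilon>0$ and the amplitude \eqref{alpha} is positive.
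Theorem~\ref{thm:threshold} does not apply directly, since a kick raises the energy above $E_\lump$.
We will reach these solutions through their common limit as $\epsilon\to0$.

Put $t_\epsilon=\omega^{-1}\ln\big(1/(\epsilon\alpha)\big)$.
As shown in Appendix~\ref{app:unstable}, there is a solution $\Phi$, independent of $\vec\psi$,
such that
\begin{equation}\label{converge}
\vec\phi_\epsilon(t_\epsilon+s)\to\vec\Phi(s)
\quad\text{in $\Xsp$ as $\epsilon\to0$, for each $s\in\Rnum$,}
\end{equation}
and
\begin{equation}\label{Phi}
\vec\Phi(s)=\vec S+e^{\omega s}\vec\eta+O(e^{2\omega s})
\quad\text{in $\Xsp$ as $s\to-\infty$.}
\end{equation}

\subsection{Expansion of the limiting solution}

We approximate $\Phi$ using the particular choice $\vec\psi=(\eta,0)$.
These solutions $\phi_\epsilon$ are even in $x$, so $\Phi$ is even too.
They have $P=0$, $\phi_\epsilon(0,0)>p$, and
$E=E_\lump-\frac12\omega^2\epsilon^2+O(\epsilon^3)$.
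So section~\ref{sec:threshold} applies to them for small $\epsilon$.

By \eqref{Phi}, the momentum of $\Phi$ to the right of $x$ is
\[
P_R(x,s)=\omega e^{\omega s}\int_{|x|}^\infty\eta\,|S'|\,dx'+O(e^{2\omega s}),
\]
uniformly in $x$.
Hence we can fix a large negative $s_1$ and a number $\kappa_0>0$ such that, at time $s_1$,
$\sup_{|x|\geq1}\Phi<p$ and $P_R\geq2\kappa_0$ for $|x|\leq1$.
By \eqref{converge}, at time $t_1=t_\epsilon+s_1$ the flanks of $\phi_\epsilon$ lie in $[-1,1]$,
and $\kappa(t_1)\geq\kappa_0$, for all small $\epsilon$.

Because $\kappa$ never decreases, the number
\[
k=\min\Big(1,\ \frac{\sqrt{\sigma^2+\kappa_0^2}-\sigma}{3\Delta}\Big)
\]
is admissible at all times $t\geq t_1$. It does not depend on $\epsilon$.
From \eqref{growth} we get $\kappa(t_1+2jk)\geq jc_0k^3$ for $j=1,2,\dots$.
Then \eqref{N.centre} shows that $\inf_xN\leq-1$ at time $t_1+2jk$,
for some $j$ independent of $\epsilon$.
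Since $\inf_xN$ is continuous on $\Xsp$, this inequality passes to the limit.
Thus $\Phi$ is expanding.

The solution $\Phi$ also satisfies the localization condition \eqref{moment}.
By \eqref{Phi}, the norm of $\vec\Phi(-R)$ on $x\geq R$ is $O(e^{-cR})$ for some $c>0$.
Lemma~\ref{lem:barrier}(ii), applied at the point $(R,-R)$,
gives the same bound for the norm of $\vec\Phi(0)$ on $x\geq2R$.

Note that $\Phi(x,-t)$ has energy $E_\lump$, is higher than $p$ for large $t$,
and converges to the sphaleron.
By Theorem~\ref{thm:shape}(ii), it is not expanding.
So the strict inequality in Theorem~\ref{thm:threshold} cannot be relaxed.

\subsection{Time delay}

Now return to a general $\vec\psi$ with $\alpha>0$.
Expansion is an open condition, so \eqref{converge} shows that $\phi_\epsilon$ is expanding for small $\epsilon$.
The shifted solution $\phi_\epsilon(x,t_\epsilon+s)$ has offsets $T_\pm+t_\epsilon$.
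By Theorem~\ref{thm:shape}(iii), these converge to the offsets of $\Phi$,
which have a common value $T_0$ because $\Phi$ is even.
This yields the final result.

\begin{thm}\label{thm:sphaleron}
For every $a>0$ there is a constant $T_0$ with the following property.
If $\vec\psi\in\Xsp$ has $\alpha>0$, then for all sufficiently small $\epsilon>0$
the solution with data $\vec S+\epsilon\vec\psi$ is expanding.
It has the long-time behaviour given in Theorem~\ref{thm:shape}, with
\begin{equation}\label{delay}
T_\pm=T_0+\omega^{-1}\ln(\epsilon\alpha)+o(1)
\qquad(\epsilon\to0).
\end{equation}
\end{thm}

The condition $\alpha>0$ holds whenever $\psi_0,\psi_1\geq0$ are not both zero.
In particular, it holds for the displacement and for the kick used in \cite{AS}.
Those perturbations decay exponentially, so part (iii) of Theorem~\ref{thm:shape} applies to them as well.

\section{Discussion and concluding remarks}
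\label{sec:remarks}

The expanding channel of sphaleron decay has been established for the full quartic KG equation,
for all $a>0$. The results compare with the collective coordinate series of \cite{AS} as follows.

\begin{itemize}
\item
Expansion is an input to the series.
Here it is proved, and below the sphaleron energy it occurs exactly when
the initial height exceeds $\tanh(a)$.
\item
The series has height $A\sim1/b$ and steepness $B\sim2(1-b^2)t/b^2$,
so each flank has $\int\phi_x^2\,dx\sim\frac13A^2B\sim\Delta t$.
This rate is exact, by Theorem~\ref{thm:shape}(ii).
\item
The series places the flank at $t+T+\frac18b^2(1-b^2)^{-2}t^{-1}+\cdots$.
Theorem~\ref{thm:shape}(iii) shows that the correction to $t+T$ is positive and of order exactly $1/t$.
The lower bound $\sigma^2/(2\Delta^2)$ is the coefficient for Coleman's hyperbola
of radius $\sigma/\Delta$ \cite{Col}.
Its ratio to the series coefficient tends to $1$ in the thin-wall limit $b\to1$, where $\sigma\to\frac13$.
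\item
The shift $T$ is a fitted parameter in the series.
Here it obeys the law \eqref{delay},
which quantifies the sensitivity to $\epsilon$ reported in \cite{AS}.
\end{itemize}

Some limits of these results should be noted.
The exact coefficient of $1/t$ and the profile inside a flank are not determined here.
The tabletop is obtained in the mean, which allows for localized oscillations behind the flanks.
No explicit range of $\epsilon$ is given in Theorem~\ref{thm:sphaleron}.
In the trapped channel only boundedness is proved, and the formation of an oscillon is not addressed.

For future work, it would be interesting to follow the maximum of the stress potential
at energies well above $E_\lump$, where a bubble may collapse or split.
This is the regime that is relevant for collisions of sphalerons.

\appendix

\section{Derivations}

\subsection{Flux identities in the energy space}\label{app:regularity}

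For smooth, compactly supported data, \eqref{flux}--\eqref{hessian} follow by direct calculation.
Approximate general data in $\Xsp$ by such data, and normalize $\Theta(0,0)=0$.
By continuous dependence, $\phi$, $N$, $K$ and $\Theta$ converge locally uniformly.
The field equation gives
\[
\phi_v(x,t)=\phi_v(x+t,0)-\tfrac12\int_0^tV'\big(\phi(x+t-t',t')\big)\,dt' .
\]
Hence $\phi_v$ converges in $L^2_{\rm loc}$ along every line $u=\text{const.}$
The same holds for $\phi_u$ along every line $v=\text{const.}$
So the identities pass to the limit when integrated along null segments or over null rectangles.

\subsection{Rigidity estimate}\label{app:rigidity}

To prove Lemma~\ref{lem:rigid}, translate the coordinates so that $u_0=v_0=0$.
By \eqref{hessian}, $F_{uu}=\phi_u^2$, $F_{vv}=\phi_v^2$, and $F_{uv}=-\frac12(V+\theta)$.
Convexity in each variable gives, on the whole rectangle,
\[
F[u,0]\geq-F[-u,0]\geq-\mu,
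\qquad
F[0,v]\geq-\mu,
\qquad
F[u,v]\geq2F[u,0]-F[u,-v]\geq-3\mu .
\]
For $|v|\leq l_2$, the Cauchy--Schwarz inequality yields
\[
\begin{aligned}
|\phi[u,v]-\phi[u,0]|^2
&\leq l_2\int_{-l_2}^{l_2}\phi_v^2\,dv'
\leq\int_{-2l_2}^{2l_2}(2l_2-|v'|)\,\phi_v^2\,dv'
\\
&=F[u,2l_2]+F[u,-2l_2]-2F[u,0]\leq4\mu .
\end{aligned}
\]
In the same way, $|\phi[u,0]-\phi[0,0]|^2\leq2\mu$ for $|u|\leq l_1$.
Thus $\phi$ stays within $4\sqrt\mu$ of $\phi[0,0]$ on $Q=[0,l_1]\times[0,l_2]$.

Now integrate $F_{uv}=-\frac12(V+\theta)$ and $\phi_{uv}=-\frac14V'$ over $Q$:
\[
\begin{aligned}
\Big|\iint_Q(V+\theta)\,du\,dv\Big|
&=2\big|F[l_1,l_2]-F[l_1,0]-F[0,l_2]\big|\leq10\mu,
\\
\Big|\iint_QV'\,du\,dv\Big|
&=4\big|\phi[l_1,l_2]-\phi[l_1,0]-\phi[0,l_2]+\phi[0,0]\big|\leq16\sqrt\mu .
\end{aligned}
\]
The mean value theorem supplies the required values $\phi_1$ and $\phi_2$ of $\phi$ on $Q$.

\subsection{The limiting solution}\label{app:unstable}

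Let $U(t)$ be the solution operator of $w_{tt}+Lw=0$ on $\Xsp$.
On the orthogonal complement of $\eta$ we have $L\geq0$,
so conservation of $\|w_t\|_{L^2}^2+\langle Lw,w\rangle$ allows at most linear growth there.
Hence, for $t\geq0$,
\[
\|U(t)\vec\psi-\alpha e^{\omega t}\vec\eta\|\leq C(1+t)\|\vec\psi\|,
\qquad
\|U(t)\|\leq Ce^{\omega t}.
\]
The difference $\vec w=\vec\phi_\epsilon-\vec S$ satisfies
\[
\vec w(t)=\epsilon\,U(t)\vec\psi+\int_0^tU(t-t')\,\big(0,f(w(t'))\big)\,dt',
\]
where $f(w)=V'(S)+V''(S)w-V'(S+w)$ obeys
$\|f(w)-f(\tilde w)\|_{L^2}\leq C(\|w\|_{H^1}+\|\tilde w\|_{H^1})\|w-\tilde w\|_{H^1}$
on the unit ball of $H^1$.

If $\|\vec w(t')\|\leq M\epsilon e^{\omega t'}\leq1$ on $[0,t]$,
then the integral term is $O(M^2\epsilon^2e^{2\omega t})$.
A continuity argument therefore gives this bound, with a fixed $M$,
for as long as $\epsilon e^{\omega t}$ stays below a small constant.
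In terms of $s=t-t_\epsilon$, there are constants $s_0\leq0$ and $C$, independent of $\epsilon$, such that
\begin{equation}\label{eject}
\|\vec w(t_\epsilon+s)\|\leq Ce^{\omega s},
\qquad
\|\vec w(t_\epsilon+s)-e^{\omega s}\vec\eta\|\leq Ce^{2\omega s}+C\epsilon(1+t_\epsilon)
\end{equation}
for $-t_\epsilon\leq s\leq s_0$.

Let $D(s)$ be the difference of two such shifted solutions,
with possibly different $\epsilon$ and $\vec\psi$.
The Lipschitz constant of $f$ along them is $O(e^{\omega s})$, which is integrable at $-\infty$.
Gronwall's inequality, applied to $e^{-\omega s}\|D(s)\|$, gives
\[
\|D(s_0)\|\leq Ce^{\omega(s_0-s)}\|D(s)\|
\qquad(s\leq s_0).
\]
Let both values of $\epsilon$ tend to $0$ with $s$ fixed.
By \eqref{eject}, $\limsup\|D(s_0)\|\leq Ce^{\omega s}$.
Since $s$ can be taken arbitrarily negative,
$\vec\phi_\epsilon(t_\epsilon+s_0)$ converges in $\Xsp$ to a limit that does not depend on $\vec\psi$.
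Let $\Phi$ be the solution with these data at time $s_0$.
Continuous dependence gives \eqref{converge}, and then \eqref{eject} gives \eqref{Phi}.

\begin{thebibliography}{99}

\bibitem{KM}
F.R. Klinkhamer and N.S. Manton,
A saddle-point solution in the Weinberg--Salam theory,
Phys. Rev. D 30 (1984), 2212.

\bibitem{Col}
S. Coleman,
Fate of the false vacuum: semiclassical theory,
Phys. Rev. D 15 (1977), 2929.

\bibitem{ABLM}
A.T. Avelar, D. Bazeia, L. Losano, and R. Menezes,
New lump-like structures in scalar-field models,
Eur. Phys. J. C 55 (2008), 133.

\bibitem{Man}
N.S. Manton,
Integration theory for kinks and sphalerons in one dimension,
arXiv:2308.14453.

\bibitem{NQ}
S. Navarro-Obreg\'on and J. Queiruga,
Impact of the internal modes on the sphaleron decay,
arXiv:2406.05706.

\bibitem{AS}
S.C. Anco and D. Saadatmand,
Long-time behaviour of sphalerons in $\phi^4$ models with a false vacuum,
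arXiv:2510.04283.

\bibitem{CMM}
J.G.F. Campos, N.S. Manton, and A. Mohammadi,
Collision dynamics of false-vacuum oscillons,
arXiv:2605.12633.

\bibitem{MAS}
M.A. Mart\'inez S\'anchez, C. Adam, and D. Saadatmand,
False-vacuum bubbles in sphaleron scattering,
arXiv:2608.11370.

\bibitem{GJ}
B. Galv\~ao-Sousa and R.L. Jerrard,
Accelerating fronts in semilinear wave equations,
arXiv:1301.5609.

\bibitem{PS}
L.E. Payne and D.H. Sattinger,
Saddle points and instability of nonlinear hyperbolic equations,
Israel J. Math. 22 (1975), 273.

\bibitem{IMN}
S. Ibrahim, N. Masmoudi, and K. Nakanishi,
Scattering threshold for the focusing nonlinear Klein--Gordon equation,
arXiv:1001.1474.

\bibitem{NS}
K. Nakanishi and W. Schlag,
Global dynamics above the ground state energy for the focusing nonlinear Klein--Gordon equation,
arXiv:1005.4894.

\bibitem{KNS}
J. Krieger, K. Nakanishi, and W. Schlag,
Global dynamics above the ground state energy for the one-dimensional NLKG equation,
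arXiv:1011.1776.

\bibitem{Lev}
H.A. Levine,
Instability and nonexistence of global solutions to nonlinear wave equations
of the form $Pu_{tt}=-Au+\mathcal F(u)$,
Trans. Amer. Math. Soc. 192 (1974), 1.

\bibitem{Bog}
E.B. Bogomolny,
The stability of classical solutions,
Sov. J. Nucl. Phys. 24 (1976), 449.

\bibitem{LT}
H. Lindblad and T. Tao,
Asymptotic decay for a one-dimensional nonlinear wave equation,
arXiv:1011.0949.

\bibitem{CC}
L.A. Caffarelli and X. Cabr\'e,
\emph{Fully Nonlinear Elliptic Equations},
American Mathematical Society, 1995.

\end{thebibliography}

\end{document}
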